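# A short proof of the Horozov–Milanov classification of Fuchsian bispectral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horozov and Milanov showed that a bispectral ordinary differential operator whose lower coefficients vanish at infinity is a monomial Darboux transformation of a Bessel operator. We give a short, self-contained proof for every order and rank. Regularity at infinity follows from a residue count in one first-order scalar equation. The Darboux transformation is then obtained in one step, as the generator of a left ideal of $\mathbb C(x)[\partial]$.

## 1. Introduction

Write $\partial=\partial_x$ and $\mathcal D=\mathbb C(x)[\partial]$. An operator
$$L=\partial^N+u_2(x)\partial^{N-2}+\dots+u_N(x)\tag{1}$$
is *bispectral* if some nonzero $\Phi(x,z)$ satisfies $L\Phi=\lambda(z)\Phi$ and $\Gamma\Phi=\theta(x)\Phi$. Here $\Gamma$ is a differential operator in $z$, and $\lambda,\theta$ are nonconstant. In that case the $u_i$ are rational, $\theta$ is a polynomial, and
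$$(\operatorname{ad}L)^k\theta=0\quad\text{for some }k.\tag{2}$$
These standard facts come from [DG, W], and the appendix recalls their proofs. The *rank* of $L$ is the greatest common divisor of the orders of the operators commuting with $L$.

A *Bessel operator* of order $r$ is
$$L_\beta=x^{-r}(x\partial-\beta_1)\cdots(x\partial-\beta_r),\qquad \textstyle\sum\beta_i=r(r-1)/2 .$$
The condition on $\beta$ says that $L_\beta$ has no $\partial^{r-1}$ term. A *wave function* of $L$ is a formal solution $\psi=e^{xz}(1+\sum_{j\ge1}a_j(x)z^{-j})$ of $L\psi=z^N\psi$. The unique wave function of $L_\beta$ that depends only on $xz$ is denoted by $\Psi_\beta$.

Following [BHY1, HM], we call $L$ a *monomial Darboux transformation* of $L_\beta$ if it has a wave function $\psi$ with
$$\psi=z^{-n}P\,\Psi_\beta,\qquad \Psi_\beta=z^{-q}Q\,\psi,\qquad r\mid n+q,\tag{3}$$
where $P,Q$ are differential operators in $x$ and
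$$P=x^{-n}\sum_{k=0}^n p_k(x^r)(x\partial)^k,\qquad p_k\text{ rational},\quad p_n=1.\tag{4}$$

**Theorem 1** (Horozov–Milanov). *Let $L$ be an operator (1) whose coefficients $u_i$ are rational and vanish at infinity. Suppose that (2) holds for a nonconstant polynomial $\theta$, as it does when $L$ is bispectral. Place the origin at the mean of the roots of $\theta$, and let $r$ be the rank of $L$. Then:*

*(a) the point $\infty$ is at worst a regular singular point of $L$;*

*(b) $L$ is invariant under $x\mapsto\zeta x$ whenever $\zeta^r=1$;*

*(c) $L$ is a monomial Darboux transformation of a Bessel operator $L_\beta$ of order $r$. One can take $P,Q\in\mathcal D$ such that, for some $d\geq 1$,*
$$PQ=L^d,\qquad QP=L_\beta^{dN/r},\qquad LP=PL_\beta^{N/r}.$$

Part (c) is the main theorem of [HM], Theorem 0.2 in the arXiv numbering. Parts (a) and (b) are Theorems 0.3 and 0.4 there. The choice of origin is tacit in [HM] and cannot be omitted (Remark 6). Their list of equivalent characterizations is deduced in §5.

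### Previous work

Duistermaat and Grünbaum [DG] classified the bispectral operators of order two, and Wilson [W] those of rank one. Bakalov, Horozov and Yakimov [BHY1] proved that monomial Darboux transformations of Bessel operators are bispectral. The converse, Theorem 1, is due to Horozov and Milanov [HM], and I know of no proof other than theirs. Horozov's later classification in prime order [H] uses the theorem as an input.

### What is new

The contribution is the proof. It replaces the three long parts of [HM].

1. **Regularity.** Lemma 2 deduces (a) directly from (2). It needs neither a string equation nor the expansion of a string operator in powers of $L$ ([HM, §§3.1–3.2]).
2. **Symmetry.** Lemma 4 computes a single algebra of operators in $z$. This replaces the two descent arguments of [HM, §4].
3. **The Darboux transformation.** In §4.2, $Q$ is the generator of a left ideal of $\mathcal D$. This removes the estimate by indicial roots, the chain of first-order transformations and its termination proof, the reduction to order $r$, and the monodromy proof of rationality ([HM, §§3.3, 5]).

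Sections 2–4 prove Theorem 1 without invoking any result from the literature.

Several ideas are borrowed. Weighted symbols come from Dixmier [Di] and were applied to this problem in [HM]. Also from [HM] are the use of a dual operator with Laurent polynomial coefficients, its reduction to order one by commutators, and the transfer of its symmetry to $\psi$. The algebra in Lemma 4 is a localized version of the Fourier algebras of [BHY3, CY]. Darboux operators appear as generators of ideals in [BK]. The module $W$ in §4.2 is modelled on the classical stable lattice at a regular singular point [De].

### Normalization

By the Leibniz rule, (2) also holds for $\theta^N$, whose roots have the same mean. We therefore assume
$$\theta=x^m+O(x^{m-2}),\qquad N\mid m.\tag{5}$$

## 2. Regularity at infinity

The following lemma is part (a).

**Lemma 2.** *For all $i$ we have $u_i=O(x^{-i})$ as $x\to\infty$.*

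*Proof.* Suppose not. Let $s$ be the largest number such that $u_i=O(x^{-si})$ for all $i$. Then $0<s<1$.

Expand coefficients at infinity and give $x^a\partial^b$ the weight $a-sb$. We record the part of an operator of a given weight by replacing $\partial$ with a commuting variable $\xi$. The top part of $L$ has weight $-Ns$ and equals
$$f=\xi^N+\sum_{i=2}^N c_i\,x^{-si}\xi^{N-i}.$$
The constants $c_i$ are not all zero, and $c_i=0$ unless $si$ is an integer.

In the Leibniz formula for a product of two monomials, each successive term has weight lower by $1-s>0$. So if $A\in\mathcal D$ has weight at most $\kappa$, with part $g$ of weight $\kappa$, then $[L,A]$ has weight at most $\kappa-Ns-(1-s)$. Its part of that weight is
$$\{f,g\}=f_\xi g_x-f_xg_\xi .$$

By (2), the sequence $x^m,\ \{f,x^m\},\ \{f,\{f,x^m\}\},\dots$ therefore reaches zero. Its first two terms are nonzero. Let $g$ and $h=\{f,g\}$ be its last two nonzero terms. Since $\{f,h\}=0$, the rational function $w=Nfg/h$ satisfies $\{f,w\}=Nf$. It is homogeneous of weight $1-s$. Euler's identities
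$$s\xi f_\xi=xf_x+Nsf,\qquad s\xi w_\xi=xw_x-(1-s)w$$
turn $\{f,w\}=Nf$ into $Nsf\,w_x+(1-s)f_x\,w=Ns\,\xi f$. Putting $F(x)=f(x,1)$ and $R(x)=w(x,1)$, we obtain
$$R'+\gamma\,\frac{F'}{F}\,R=1,\qquad \gamma=\frac{1-s}{Ns}.\tag{6}$$

We show that (6) has no rational solution. The function $F$ is a nonconstant polynomial in $1/x$, of degree at most $Ns$ and with constant term $1$. So it has a pole at $0$ and at least one zero in $\mathbb C^*$.

Let $x_0$ be a zero or pole of $F$, and put $\nu=\operatorname{ord}_{x_0}F$. Then $0<|\gamma\nu|\le1-s<1$, so $\gamma\nu$ is not an integer. If $R=c(x-x_0)^k+\cdots$ with $c\ne0$, the left side of (6) begins with the nonzero term $c(k+\gamma\nu)(x-x_0)^{k-1}$. Hence $k=1$, and $R$ vanishes at $x_0$.

At any other finite point $R$ has no pole, because the pole of $R'$ could not cancel in (6). Thus $R$ is a polynomial with at least two zeros. But $F'/F=O(x^{-2})$ at infinity, so the left side of (6) has degree $\deg R-1\ge1$. This is a contradiction. ∎

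## 3. The wave function and its equation in $z$

Let $\mathcal H$ be the space of formal series
$$\chi=e^{xz}\sum_{i,j\in\mathbb Z}c_{ij}x^iz^j$$
in which $j$ and $i-j$ are bounded above. For $\chi\neq0$, let $\deg_x\chi$, $\deg_z\chi$ and $\operatorname{wt}\chi$ be the largest values of $i$, $j$ and $i-j$ that occur. The coefficient of each power of $x$ is a Laurent polynomial in $z$. We omit the factor $e^{xz}$ when naming leading terms.

The rings $\mathcal D$ (expanded at infinity) and $\mathcal D_z=\mathbb C[z^{\pm1}][\partial_z]$ act on $\mathcal H$, and the two actions commute. We often use the following observation.

> $(*)$ If $\chi=e^{xz}(1+O(z^{-1}))$ and $A\in\mathcal D$ has leading term $a(x)\partial^k$, then $A\chi$ has $z$-leading term $a(x)z^k$. In particular, $A\chi$ determines $A$.

Put $T=L-z^N$. Then
$$T(e^{xz}a)=e^{xz}\Big(Nz^{N-1}\partial+\sum_{i=2}^Nz^{N-i}T_i\Big)a,$$
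where $T_i$ is a linear combination of $\partial^i,u_2\partial^{i-2},\dots,u_i$. By Lemma 2, $T_i$ lowers the degree in $x$ by at least $i$. This has two consequences. The first is:

> $(**)$ If $\chi\ne0$ and $\deg_x\chi\neq0$, then $T\chi\ne0$ and $\deg_xT\chi=\deg_x\chi-1$.

The second is that $L$ has a wave function
$$\psi=e^{xz}\sum_{j\ge0}a_j(x)z^{-j},\qquad a_0=1,\quad a_j\in x^{-j}\mathbb C[[x^{-1}]].$$
Indeed, $T\psi=0$ means $Na_j'=-\sum_{i\ge2}T_ia_{j+1-i}$, where $a_j=0$ for $j<0$. For $j\ge 1$ the right side is $O(x^{-j-1})$ by induction, so it has a primitive that is $O(x^{-j})$.

We fix this $\psi\in\mathcal H$. It has $\deg_z\psi=\operatorname{wt}\psi=0$, and its $x$-leading term is $1$.

**Lemma 3.** *There are polynomials $\Lambda_l$ with $\deg\Lambda_l\le m-l$ such that*
$$\Lambda=\theta(\partial_z)+\sum_{l=2}^mz^{-l}\Lambda_l(\partial_z)$$
*satisfies $\Lambda\psi=\theta(x)\psi$. Every nonzero solution $\chi\in\mathcal H$ of $\Lambda\chi=\theta(x)\chi$ has $\deg_z\chi=0$.*

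*Proof.* Let $G\subset\mathcal H$ be the space of series killed by some power of $T$. By $(**)$, every nonzero element of $G$ has $\deg_x\ge0$.

For $A\in\mathcal D$ we have $T(A\psi)=[L,A]\psi$, so $\theta\psi\in G$ by (2). For $B\in\mathcal D_z$ we have $T(B\psi)=[B,z^N]\psi$. This commutator lowers the order of $B$, so $\mathcal D_z\psi\subset G$.

Now let $0\ne\chi\in G$ satisfy $\deg_z\chi\le0$ and $\operatorname{wt}\chi\le m$, as $\theta\psi$ does. Each monomial $x^kz^{-l}$ in the $x$-leading term of $\chi$ has $k\ge0$, $l\ge0$ and $k+l\le m$. The series $z^{-l}\partial_z^k\psi$ lies in $G$, satisfies the same two bounds as $\chi$, and has $x$-leading term $x^kz^{-l}$. Subtracting multiples of these series lowers $\deg_x\chi$. After finitely many steps the remainder has only negative powers of $x$, and so it is zero. Thus
$$\theta\psi=\Lambda\psi,\qquad \Lambda=\sum_{l=0}^mz^{-l}\Lambda_l(\partial_z),\qquad\deg\Lambda_l\le m-l .$$

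Next,
$$\Lambda(e^{xz}z^j)=e^{xz}\Big(\Lambda_0(x)z^j+\big(j\Lambda_0'(x)+\Lambda_1(x)\big)z^{j-1}+O(z^{j-2})\Big).$$
The coefficients of $z^0$ and $z^{-1}$ in $\Lambda\psi=\theta\psi$ give $\Lambda_0=\theta$ and $\Lambda_1=0$. Finally, if $\chi$ has $z$-leading term $a(x)z^j$, the coefficient of $z^{j-1}$ in $(\Lambda-\theta)\chi$ is $j\theta'a$. This vanishes only when $j=0$. ∎

The degree bounds say that $\Lambda$ has at worst a regular singularity at $z=0$. Explicitly, put $E=z\partial_z$, so that $z^k\partial_z^k=E(E-1)\cdots(E-k+1)$. Then Lemma 3 and (5) give
$$z^m\Lambda=E^m+\sum_{k=0}^{m-1}b_k(z)E^k,\qquad b_k\in\mathbb C[z],\quad b_{m-1}\in\mathbb C.\tag{7}$$

## 4. The Darboux transformation

### 4.1. An algebra of operators in $z$

Since $z^N\psi=L\psi$, the space $\mathcal D\psi$ is stable under $z^N$. Define
$$M=\bigcup_{k\ge0}z^{-kN}\mathcal D\psi,\qquad \mathcal B=\{B\in\mathcal D_z: BM\subset M\}.$$
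Then $M$ is a $\mathcal D$-module, and $\mathcal B$ is an algebra containing $z^{\pm N}$.

**Lemma 4.** *We have $\Lambda\in\mathcal B$, and $\mathcal B=\mathbb C[z^{\pm r}][E]$ for some positive divisor $r$ of $N$.*

*Proof.* Every element of $\mathcal D_z$ is uniquely a finite sum $\sum_l z^lg_l(E)$ with polynomials $g_l$. The conjugation $B\mapsto z^{-N}Bz^N$ fixes $z$ and replaces $E$ by $E+N$.

Hence $z^{-kN}\Lambda z^{kN}\psi$ depends polynomially on $k\in\mathbb Z$. For $k\ge0$ it equals $z^{-kN}L^k\theta\psi$, which lies in $M$. Its class in $\mathcal H/M$ therefore vanishes for every $k\in\mathbb Z$. Since $\Lambda$ commutes with $\mathcal D$, this proves $\Lambda\in\mathcal B$.

The map $\Delta B=z^{-N}Bz^N-B$ preserves $\mathcal B$ and acts as a finite difference in $E$. As $N\mid m$, we have $z^m\Lambda\in\mathcal B$. By (7),
$$\Delta^{m-1}(z^m\Lambda)=m!\,N^{m-1}E+\text{const}.$$
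So $E\in\mathcal B$.

The term $z^lg_l(E)$ is an eigenvector of $\operatorname{ad}E$ with eigenvalue $l$. So if $\sum z^lg_l(E)$ lies in $\mathcal B$, each of its terms does. When $g_l\ne0$, applying $\Delta^{\deg g_l}$ gives $z^l\in\mathcal B$. Thus $\mathcal B$ is generated by $E$ and the powers of $z$ that it contains. The set of their exponents is closed under addition and contains $\pm N$. It is therefore a subgroup $r\mathbb Z$ with $r\mid N$. ∎

From now on $r$ denotes this integer. We check in §4.3 that it is the rank. By Lemma 4, the coefficients $b_k$ in (7) lie in $\mathbb C[z^r]$.

### 4.2. Construction of $P$, $Q$ and $L_\beta$

Consider the $\mathcal D$-module
$$W=\sum_{k=0}^{m-1}\ \sum_{j\ge0}\mathcal D\,z^{rj}E^k\psi .$$
It contains $\psi$ and is stable under $z^r$. It is also stable under $E$, because (7) gives
$$E^m\psi=\theta(x)z^m\psi-\sum_{k<m}b_k(z)E^k\psi\in W .$$

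By Lemma 4, the finitely many series $z^{rj}E^k\psi$ with $0\le rj<N$ and $0\le k<m$ lie in $M$. So they all lie in $z^{-dN}\mathcal D\psi$ for some $d\ge1$. That space is stable under $z^N$, hence
$$z^{dN}W\subset\mathcal D\psi .$$

The set $\{A\in\mathcal D:A\psi\in z^{dN}W\}$ is a left ideal of $\mathcal D$ containing $L^d$. By Euclidean division it equals $\mathcal DQ$ for a monic operator $Q$, of order $q$ say. Thus
$$z^{dN}W=\mathcal DQ\psi,\qquad L^d=PQ,$$
where $P\in\mathcal D$ is monic of order $n=dN-q$. Put $\varphi=z^{-q}Q\psi$. Then
$$\varphi=e^{xz}(1+O(z^{-1})),\qquad \psi=z^{-n}P\varphi,$$
and **the module $\mathcal D\varphi=z^nW$ is stable under $E$ and $z^r$.** These two stabilities force $\varphi$ to be a Bessel wave function, as follows.

The operator $E-x\partial$ multiplies $e^{xz}x^iz^j$ by $j-i$. So $(E-x\partial)\varphi$ contains only negative powers of $z$. It also lies in $\mathcal D\varphi$, so it is zero by $(*)$. Hence $\varphi$ depends only on $xz$.

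Next, $z^r\varphi=S\varphi$ for some $S\in\mathcal D$. Since $(z^r-\partial^r)\varphi=e^{xz}O(z^{r-2})$, observation $(*)$ shows that $S-\partial^r$ has order at most $r-2$. Applying $E-x\partial$ to $z^r\varphi=S\varphi$ gives $rS=-[x\partial,S]$. So $x^rS$ commutes with $x\partial$, and when it is written in powers of $x\partial$ its coefficients are constant. Therefore $S=L_\beta$ for some $\beta$, and $\varphi=\Psi_\beta$.

This proves (3). Moreover $QP\varphi=z^{dN}\varphi$ and $LP\varphi=z^NP\varphi$. By $(*)$, these give $QP=L_\beta^{dN/r}$ and $LP=PL_\beta^{N/r}$.

### 4.3. Symmetry and rank

Let $\zeta^r=1$, and define $(\omega\chi)(x,z)=\chi(\zeta x,\zeta^{-1}z)$ on $\mathcal H$. By Lemma 4, $\Lambda$ contains only monomials $z^{-l}\partial_z^k$ with $r\mid k+l$. Taking $l=0$ shows that $\theta\in\mathbb C[x^r]$. Hence $\omega$ commutes with $\Lambda-\theta(x)$.

The series $\omega\psi-\psi$ is thus killed by $\Lambda-\theta(x)$, and it contains only negative powers of $z$. By Lemma 3, $\omega\psi=\psi$. Clearly also $\omega\varphi=\varphi$. Apply $\omega$ to the equations
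$$L\psi=z^N\psi,\qquad x^nP\varphi=(xz)^n\psi$$
and use $(*)$. It follows that $L$ and $x^nP$ are invariant under $x\mapsto\zeta x$. The first statement is (b), and the second is (4).

It remains to identify $r$. Suppose $0\ne A\in\mathcal D$ commutes with $L$. Then $T(A\psi)=0$, so $\deg_xA\psi=0$ by $(**)$. Let $c(z)$ be the $x$-leading term of $A\psi$. Applying $(**)$ to $A\psi-c(z)\psi$ gives $A\psi=c(z)\psi$. Hence $c\in\mathcal B$, and $r$ divides $\deg c=\operatorname{ord}A$.

Conversely, $PL_\beta Q\,\psi=z^{dN+r}\psi$. So $PL_\beta Q$ commutes with $L$ and has order $dN+r$. Since $\gcd(N,dN+r)=r$, the rank of $L$ is $r$. This completes the proof of Theorem 1. ∎

## 5. The characterization theorem

Theorem 0.5 of [HM] combines Theorem 1 with two earlier results, which we quote as [HM] does.

- Every monomial Darboux transformation of a Bessel operator is bispectral [BHY1, Theorem 0.1].
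- Let $\mathcal M_\beta$ be the highest weight $W_{1+\infty}$-module generated by the tau-function of $\Psi_\beta$, as defined in [BHY2]. A tau-function lies in some $\mathcal M_\beta$ if and only if its wave function is a monomial Darboux transformation of some Bessel wave function [BHY2, Theorem 2.1].

**Corollary 5.** *For an operator (1), the following are equivalent.*

1. *$L$ is bispectral and the $u_i$ vanish at infinity.*
2. *$L$ is bispectral and Fuchsian.*
3. *After a translation of $x$, $L$ is a monomial Darboux transformation of a Bessel operator.*
4. *After a translation of $x$, $L$ has a tau-function in one of the modules $\mathcal M_\beta$.*

*Proof.* The implication 2 ⇒ 1 is immediate, 1 ⇒ 3 is Theorem 1, and 3 ⇔ 4 is the second quoted result.

Assume 3. Then $L$ is bispectral by the first quoted result. From (3) we get $QP=L_\beta^{t}$ with $t=(n+q)/r$, and $L^rP=PL_\beta^N$. Let $Ly=0$ near a generic point, and solve $Pv=y$ there. Then $L_\beta^{t+N}v=QL^ry=0$, so $v$ is a linear combination of functions $x^\alpha(\log x)^k$. Since $P$ has rational coefficients, $y=Pv$ has moderate growth at every point of the Riemann sphere. By Fuchs's criterion, $L$ is Fuchsian. ∎

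**Remark 6 (the origin).** The operator $\partial^2+\frac14(x-1)^{-2}$ is bispectral, being a translate of a Bessel operator. Suppose it satisfied (3) and (4) without a translation. Its only pole would be fixed by the rotation of order $r$, so $r=1$ and $L_\beta=\partial$. The last proof would then make all its solutions rational, but $\sqrt{x-1}$ is a solution. So the translation is necessary. In [HM] it enters in §2.2, where the dual operator is written without a $\partial_z^{m-1}$ term.

**Remark 7 (the resonant case).** The last lemma of §3.2 in the arXiv version of [HM] also compares orders of zeros in a first-order equation. Its Case 2 uses the inequality $(\rho+\sigma)/(N\sigma)>0$, where $\rho,\sigma$ are the weights of $x,\partial$. For coefficients vanishing at infinity, that quantity equals our $-\gamma$ and is negative, so the case needs a further argument. In Lemma 2 the bound $0<|\gamma\nu|<1$ excludes resonance.

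## Appendix. The standard consequences of bispectrality

These arguments are due to [DG] and [W].

*Condition (2).* For $k>\operatorname{ord}\Gamma$,
$$\big((\operatorname{ad}L)^k\theta\big)\Phi=(L-\lambda)^k\theta\Phi=(L-\lambda)^k\Gamma\Phi=\big((-\operatorname{ad}\lambda)^k\Gamma\big)\Phi=0 .$$
The functions $\Phi(\cdot,z)$ include eigenfunctions of $L$ for infinitely many eigenvalues, so they span an infinite-dimensional space. Hence $(\operatorname{ad}L)^k\theta=0$. If $\Phi$ is a formal wave function, use $(*)$ instead.

*Polynomiality of $\theta$.* Choose locally, by successive integrations, a pseudodifferential operator $K=\sum_{j\ge0}\alpha_j\partial^{-j}$ with $\alpha_0=1$ and $LK=K\partial^N$. Then
$$\Theta=K^{-1}\theta K=\theta+\Theta_2\partial^{-2}+\cdots$$
is killed by $(\operatorname{ad}\partial^N)^k$. The map $\operatorname{ad}\partial^N$ is the product of $\operatorname{ad}\partial$ and the injective map $X\mapsto\sum_{i=0}^{N-1}\partial^iX\partial^{N-1-i}$, and these two maps commute. So $(\operatorname{ad}\partial)^k\Theta=0$. Hence $\theta$ and all $\Theta_j$ are polynomials.

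*Rationality.* The coefficient of $\partial^{-j-1}$ in $\theta K=K\Theta$ gives $j\theta'\alpha_j\in\sum_{i<j}\mathbb C[x]\alpha_i$. By induction, $K$ has rational coefficients. An operator commuting with $L$ has the form $KCK^{-1}$ with $[\partial^N,C]=0$, and by the factorization above $C$ has constant coefficients. So $L$, and every differential operator commuting with it, lies in $\mathcal D$.
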